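\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\ed}{\Delta_E}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\ent}{\mathsf H}
\newcommand{\dom}{\operatorname{dom}}

\title{Efficiently Decodable Linear Insertion Deletion Codes\\ Approaching the Half-Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code that corrects a $\delta$ fraction of insertions and deletions (insdel errors) has rate at most $(1-\delta)/2+o(1)$. Random codes approach this half-Singleton bound, but no efficient decoder is known for them. The best efficiently decodable codes have rate about $1/2-2\sqrt\delta$ for small $\delta$, and $\Omega((1-\delta)^4)$ for large $\delta$.

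For every $\delta\in(0,1)$ and $\eps>0$ we give linear codes of rate $(1-\delta)/2-\eps$ over a constant size field that can be decoded from a $\delta$ fraction of adversarial insdel errors in polynomial time. The construction is randomized, runs in polynomial time, and fails with exponentially small probability. The decoder interpolates polynomials that are consistent with all local alignments at once. It also list decodes linear codes of the optimal rate $1-\delta-\eps$.

We improve the deterministic constructions as well. We give explicit, efficiently decodable linear codes of rate $\Omega(\eps^2)$ for a $1-\eps$ fraction of errors, and explicit, efficiently decodable binary linear codes of rate $1/2-O(\delta\log^2(1/\delta))$ for a $\delta$ fraction of errors.
\end{abstract}

\section{Introduction}
For erasures and substitutions, the best known codes are usually linear, and many of them can be decoded efficiently up to their limits. Insertions and deletions are harder to correct, because the receiver no longer knows where a symbol came from. Non-linear codes can attach position information to each symbol. A linear code has no direct way to do this.

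Linearity also costs rate. Abdel-Ghaffar, Ferreira and Cheng \cite{AGFC07} showed that correcting one deletion already limits a linear code to rate about $1/2$. Cheng, Guruswami, Haeupler and Li \cite{CGHL21} extended this to the \emph{half-Singleton bound} $R\le(1-\delta)/2+o(1)$ for a $\delta$ fraction of errors. They also showed that random linear codes come within $\eps$ of it over fields of size $2^{O(1/\eps)}$. The bound is now known to be approached by random concatenated codes \cite{CJLWZ23}, random Reed--Solomon codes \cite{CGLZ24}, and randomly punctured algebraic geometry codes \cite{VHT26}. None of these results comes with an efficient decoder. The known efficient insdel decoders for Reed--Solomon codes, such as \cite{BCWY25,FKZ26}, do not handle a constant rate together with a constant fraction of errors.

Efficiently decodable codes have stayed well below the bound. After the first constructions \cite{CGHL21,CST22}, Cheng, Jin, Li, Wei and Zheng \cite{CJLWZ23} reached both of its endpoints. Their high noise codes decode a $1-\eps$ fraction of errors at rate $\Omega(\eps^4)$ over fields of size $\poly(1/\eps)$, and have rate $\Omega(\eps^2)$ if the decoder may be inefficient. Their binary codes of rate $1/2-\eps$ decode an $\Omega(\eps^3/\log\frac1\eps)$ fraction. Gross, Con and Yaakobi \cite{GCY25} later obtained rate $1/2-2\sqrt\delta-\eps$ over fields of size $\Theta(\eps^{-4})$. Both papers name the half-Singleton bound over a constant size alphabet as the goal. To our knowledge, no efficiently decodable family, deterministic or randomized, was known to approach it for any fixed $\delta\in(0,1)$.

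\subsection{Our Results}
Our main theorem gives the optimal rate, with efficient decoding, for the whole range of $\delta$. Throughout, the exponent of a polynomial running time may depend on the constants in the statement.

\begin{theorem}[Half-Singleton bound]\label{thm:main}
For all $\delta\in(0,1)$ and $\eps\in(0,1/2)$ there is a field size $Q=2^{O_\delta(\eps^{-1}\log(1/\eps))}$ such that the following holds for infinitely many $n$. A randomized polynomial time algorithm outputs a description of a linear code $\C\subseteq\F_Q^n$ of rate at least $(1-\delta)/2-\eps$. With probability at least $1-3\cdot2^{-n}$, a deterministic polynomial time algorithm decodes every codeword of $\C$ from every pattern of at most $\delta n$ insdel errors.
\end{theorem}

The randomness is used only once, to choose the code, and the adversary may know the outcome. The decoder is in fact a list decoder that works up to twice this rate.

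\begin{theorem}[List decoding]\label{thm:list}
For all $\delta\in(0,1)$, $\gamma\ge0$ and $\eps>0$ there are constants $Q,L$ such that the following holds for infinitely many $n$. A randomized polynomial time algorithm outputs a description of a linear code in $\F_Q^n$ of rate at least $1-\delta-\eps$. With probability at least $1-2\cdot2^{-n}$, the code can be list decoded from $\delta n$ deletions and $\gamma n$ insertions in polynomial time, with list size $L$.
\end{theorem}

The rate $1-\delta$ is optimal, since the adversary can delete the last $\delta n$ symbols. Haeupler, Shahrasbi and Sudan \cite{HSS18} achieved it with non-linear codes. For linear codes, Li, Gabrys and Farnoud \cite{LGF25} gave efficient list decoding at rate $1-O(\delta^{1/4})$.

We have not been able to derandomize Theorem~\ref{thm:main}. We do, however, improve both explicit results of \cite{CJLWZ23}. Here \emph{explicit} means constructible in deterministic polynomial time.

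\begin{theorem}[High noise]\label{thm:noise}
For every $\eps\in(0,1)$ there is an explicit family of linear codes of rate $\Omega(\eps^2)$, over a field of size $\poly(1/\eps)$, that can be decoded from a $1-\eps$ fraction of insdel errors in polynomial time.
\end{theorem}

\begin{theorem}[High rate]\label{thm:rate}
For every prime power $q$ and every $\delta\in(0,1/10]$ there is an explicit family of linear codes over $\F_q$ of rate
\[
\frac12-O\left(\delta\log\frac1\delta+\frac{\delta\log^2(1/\delta)}{\log q}\right)
\]
that can be decoded from a $\delta$ fraction of insdel errors in polynomial time. The implied constant is absolute.
\end{theorem}

Thus binary codes of rate $1/2-\eps$ can efficiently correct an $\Omega(\eps/\log^2\frac1\eps)$ fraction of errors. This is one logarithmic factor from the guarantee for random linear codes. The loss $\delta\log^2(1/\delta)$ is the same as in the explicit non-linear binary codes of \cite{CJLW22,Hae19}. For $q\ge1/\delta$, the loss $2\sqrt\delta$ of \cite{GCY25} becomes $O(\delta\log(1/\delta))$.

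\subsection{Overview of the Techniques}
The decoders of \cite{CJLWZ23,GCY25} use local redundancy to find where each piece of the received string belongs. The codes of Theorem~\ref{thm:main} have only an $O(\eps)$ fraction of local redundancy. When $\delta\gg\eps$, we cannot decode or locate a block on its own.

\subparagraph{Codes approaching the half-Singleton bound.}
We take an algebraic geometry code and multiply each coordinate by a random scalar, in the spirit of Thommesen \cite{Tho83}. A union bound gives the optimal edit distance. The difficulty is decoding.

We order the coordinates so that each block of $r=\Theta(\log n)$ consecutive positions is a fiber of a map between two curves. There are only polynomially many ways to align one block with one short piece of the received string. We call these \emph{hints}. We do not try to find the correct hints. Instead we interpolate multilinear polynomials in $\Theta(\log n)$ variables that vanish to high order along \emph{all} of them. This is possible because each hint imposes only an exponentially small fraction of the available linear conditions.

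On the Galois closure of the map, the symbols of a block become global functions, and each of them is deleted equally often. Counting zeros shows that our polynomials vanish on every block of the transmitted word. Each block is thereby confined to a set of size $Q^{O(\eps r)}$, which we can enumerate. A few random parity checks then reduce decoding to Gaussian elimination.

Interpolation with multiplicities is due to Guruswami and Sudan \cite{GS99}, and weighting it by reliability to Koetter and Vardy \cite{KV03}. Multivariate interpolation was developed in \cite{PV05,GR08}, and is used against very large lists in \cite{GUV09}. Evaluating over a subfield and pruning candidates with a random subcode follow Guruswami and Xing \cite{GX13}. What we add is the interpolation over all local alignments, and its analysis on the Galois closure.

\subparagraph{Explicit constructions.}
As in \cite{CJLWZ23}, we concatenate with a different inner code at every position. For high noise, we make the inner codes jointly list decodable and use a folded Reed--Solomon outer code. For high rate, we use multilevel concatenation \cite{BZ82}. This requires a bound for two codewords that share their upper levels, so block $i$ of one codeword is tied to block $i$ of the other as well as to the blocks it is aligned with. The resulting graph is planar. The separator theorem cuts it into pieces of constant size, which the inner codes can handle.

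\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:list}. Section~\ref{sec:general} sets up the explicit codes, and Sections~\ref{sec:noise} and~\ref{sec:rate} prove Theorems~\ref{thm:noise} and~\ref{thm:rate}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation.} We write $\log$ for $\log_2$ and $\ent$ for the binary entropy function. The block length is always large in terms of the fixed constants. The edit distance $\ed(u,v)$ counts insertions and deletions, and equals $|u|+|v|-2\lcs(u,v)$. Hence a code of length $n$ corrects $\delta n$ errors if distinct codewords have $\lcs<(1-\delta)n$.

A \emph{matching} is a set of pairs of positions $(p,p')$ that is strictly increasing in both coordinates. It is determined by its two sets of endpoints. It is \emph{valid} for $(u,v)$ if $u_p=v_{p'}$ for all its pairs. A pair $(p,p)$ is \emph{diagonal}.

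We use standard facts on function fields from \cite{Sti09}, and the following tower.

\begin{theorem}[\cite{GS96,SAKSD01}]\label{thm:tower}
Let $\ell\ge4$ be a power of $2$ and $q=\ell^2$. Define $E_1=\F_q(x_1)$ and $E_{i+1}=E_i(x_{i+1})$, where
\begin{equation}\label{eq:tower}
x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}.
\end{equation}
Each step is separable of degree $\ell$, and $E_a$ has genus at most $\ell^a$. The pole of $x_1$ is totally ramified in $E_a$; call the place above it $P_\infty$. The places $x_1=\alpha$ with $\alpha\in\F_q\setminus\F_\ell$ split completely in $E_a$. The $n=\ell^a(\ell-1)$ rational places above them correspond to the solutions of \eqref{eq:tower} in $(\F_q\setminus\F_\ell)^a$. For $k<n$, the values at these places of a basis of $\mathcal L(kP_\infty)$ can be computed in time $\poly(n)$.
\end{theorem}

The explicit codes use two further results.

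\begin{theorem}[Folded Reed--Solomon codes \cite{GR08,GW13}]\label{thm:frs}
For every $\rho\in(0,1/2)$ and every $L$ there is a $t$ with the following property. For every finite field $\F$ with $|\F|>tN$ there is an explicit $\F$-linear code in $(\F^t)^N$ of dimension $\lfloor\rho tN\rfloor$ whose distinct codewords agree in fewer than $\rho N$ positions. Given sets $S_1,\dots,S_N\subseteq\F^t$ of size at most $L$, one can find in time $\poly(|\F|)$ all codewords $x$ with $x_i\in S_i$ for at least $2\rho N$ indices $i$.
\end{theorem}

\begin{theorem}[\cite{HR92,LT80}]\label{thm:planar}
Suppose that a graph on $[N]$ has no two edges $\{i,i'\}$, $\{j,j'\}$ with $i<j<j'<i'$. Then it is planar \cite{HR92}. Consequently \cite{LT80}, for every $\delta>0$ one can remove at most $\delta N$ vertices so that every remaining component has at most $K=O(1/\delta^2)$ vertices.
\end{theorem}

\section{Codes Approaching the Half-Singleton Bound}\label{sec:main}

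\paragraph{The construction.}
Fix $\delta,\eta\in(0,1)$, $\gamma\ge0$ and an integer $T\ge3$. Let $\ell$ be the least power of $2$ larger than $T$, and put
\[
q=\ell^2,\qquad \Lambda=\left\lceil\frac{1+\gamma}{\eta}\right\rceil,\qquad m=T\left\lceil\frac{\ln(20\Lambda)}{\eta^2}\right\rceil,\qquad Q=q^m .
\]
Note that $q\ge eT$ and $Q^{1/T}\ge32$. Fix a basis $\beta_1,\dots,\beta_m$ of $\F_Q$ over $\F_q$.

Let $n=\ell^a(\ell-1)$, and let $r=\ell^t$ be the least power of $\ell$ with $r\ge\log n$. Put $X=E_a$ and $Y=E_{a-t}$, so that $[X:Y]=r$. Group the $n$ places of Theorem~\ref{thm:tower} by the place of $Y$ below them. This gives $N=n/r$ \emph{blocks} $B_1,\dots,B_N$ of size $r$. List the places block by block, and identify them with the positions $1,\dots,n$.

Let $k$ be a positive multiple of $r$ with
\begin{equation}\label{eq:k}
k<(1-\delta-3\eta)n .
\end{equation}
Let $\C_0\subseteq\F_Q^n$ consist of the words $v$ with $v_p=\sum_j\beta_jf_j(p)$, where $f_1,\dots,f_m\in\mathcal L(kP_\infty)$. It is $\F_Q$-linear. By the Riemann--Roch theorem its dimension is at least $k-\ell^a\ge k-n/T$.

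Choose the following independently and uniformly at random:
\begin{itemize}
\item multipliers $\theta_1,\dots,\theta_n\in\F_Q\setminus\{0\}$;
\item local checks $H_1,\dots,H_N\in\F_Q^{\lceil4r/T\rceil\times r}$;
\item global checks $H_0\in\F_Q^{\lceil2n/T\rceil\times n}$.
\end{itemize}
Write $\theta v$ for the coordinatewise product. Our code is
\[
\C=\{\theta v:\ v\in\C_0,\ H_0v=0,\ H_i\,v|_{B_i}=0\text{ for all }i\in[N]\}.
\]
A generator matrix can be computed in polynomial time, and the rate is at least
\begin{equation}\label{eq:rate}
k/n-7/T-o(1).
\end{equation}

\subsection{Distance}
A nonzero word of $\C_0$ has at most $k$ zeros, since each is a zero of some nonzero $f_j$. Hence, for $s\le k$, at most $Q^{k+1-s}$ words of $\C_0$ vanish on $s$ given positions. The next lemma uses only this fact and the fresh variable argument of \cite{CGHL21}. Related bounds appear in \cite{CJLWZ23,VHT26}.

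\begin{lemma}\label{lem:distance}
Suppose that $2k+2\le(1-\delta-1/T)n$. With probability at least $1-2^{-n}$ over $\theta$, all distinct $v,v'\in\C_0$ satisfy $\lcs(\theta v,\theta v')<(1-\delta)n$.
\end{lemma}

\begin{proof}
Suppose that a matching $M$ of size $\lceil(1-\delta)n\rceil$ is valid for $(\theta v,\theta v')$. For each of its pairs, $v_p$ and $v'_{p'}$ are both zero or both nonzero. Let $M_0$ be the set of non-diagonal pairs where both are zero. There are at most $8^n$ choices of $(M,M_0)$. Fix one, with $d$ diagonal pairs and $|M_0|=s$.

The nonzero word $v-v'$ has $d$ prescribed zeros, so $d\le k$. Each of $v,v'$ has $s$ prescribed zeros and one of them is nonzero, so $s\le k$. Choosing $v-v'$ and then $v$, we get at most $Q^{2k+2-d-s}$ possibilities for $(v,v')$.

Each of the other $|M|-d-s$ pairs gives an equation $\theta_pv_p=\theta_{p'}v'_{p'}$ with $p\ne p'$ and nonzero coefficients. The index $\max(p,p')$ strictly increases along $M$, so each equation contains a multiplier that the earlier ones do not. They all hold with probability $(Q-1)^{-(|M|-d-s)}\le2^nQ^{-(|M|-d-s)}$. The total failure probability is at most $16^nQ^{2k+2-|M|}\le16^nQ^{-n/T}\le2^{-n}$.
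\end{proof}

\subsection{The Symmetry of the Blocks}
The places in a block share their first $a-t$ coordinates. Their last $t$ coordinates make them the leaves of a complete $\ell$-ary tree of depth $t$. By \eqref{eq:tower}, the new coordinates of the children of a node form a coset of $\F_\ell$.

At every internal node choose one child, with new coordinate $\xi$ say, and mark the edge to the child $\xi+\beta$ by $\beta\in\F_\ell$. Reading the marks along paths gives a bijection $\lambda$ from $\Gamma=\F_\ell^t$ to the block. We call such a bijection a \emph{labelling}. A block has at most $\ell^{(r-1)/(\ell-1)}\le2^r$ labellings.

The following lemma is used only in the analysis. The decoder never computes $\widetilde X$.

\begin{lemma}\label{lem:galois}
Let $\widetilde X$ be the Galois closure of $X/Y$, and let $\Delta=[\widetilde X:Y]$. The embeddings of $X$ into $\widetilde X$ over $Y$ can be indexed as $(\iota_u)_{u\in\Gamma}$ so that the following hold.
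\begin{enumerate}
\item Above the place of $Y$ that defines a block $B$ there are $\Delta$ places of $\widetilde X$, all rational. For each such place $R$ there is a labelling $\lambda_R$ of $B$ with $(\iota_uf)(R)=f(\lambda_R(u))$ for all $u\in\Gamma$ and $f\in\mathcal L(kP_\infty)$.
\item For each $u\in\Gamma$ and $p\in B$, exactly $\Delta/r$ of these places have $\lambda_R(u)=p$.
\item There is an effective divisor $D$ of degree $k\Delta/r$, supported away from all these places, such that $\iota_uf\in\mathcal L(D)$ for all $u$ and all $f\in\mathcal L(kP_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rational place that splits completely in $X/Y$ also splits completely in the Galois closure, whose constant field is therefore $\F_q$ \cite[Section~3.9]{Sti09}.

The $r$ embeddings correspond to the $r$ solutions $(\xi_{a-t+1},\dots,\xi_a)$ in $\widetilde X$ of the equations \eqref{eq:tower} that start from $x_{a-t}$. These solutions form a tree of the kind described above. Fix one labelling of it, and use it to index the embeddings.

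Given $R$, let $\lambda_R(u)$ be the place $\iota_u^{-1}(R)$ of $X$. It lies in $B$, and $(\iota_uf)(R)=f(\lambda_R(u))$ for every $f$ that is regular there. In particular, evaluation at $R$ sends the solution indexed by $u$ to the last $t$ coordinates of $\lambda_R(u)$. Differences between siblings are constants in $\F_\ell$, and evaluation preserves them. So it maps the tree of solutions isomorphically onto the tree of $B$, and carries our labelling to a labelling. This proves the first item.

The place $\iota_u(p)$ of $\iota_u(X)$ splits into $[\widetilde X:\iota_u(X)]=\Delta/r$ places, which proves the second item. For the third, let $P$ be the place of $Y$ below $P_\infty$. By total ramification, $kP_\infty$ is the conorm of $(k/r)P$. Take $D$ to be the conorm of $(k/r)P$ in $\widetilde X$.
\end{proof}

\subsection{Efficient Decoding}
Let $y$ be any string of length at most $(1+\gamma)n$. Put $\Omega=\Gamma\times[m]$ and $z=rm/T$, and take a variable $Z_\omega$ for each $\omega\in\Omega$. Given $w\in\F_Q^B$ and a labelling $\lambda$ of $B$, define $w^\lambda\in\F_q^\Omega$ by letting $w^\lambda(u,j)$ be the $j$-th coordinate of $w_{\lambda(u)}$ in our basis.

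A \emph{hint} is a partial assignment $h$ of values in $\F_q$ to $\Omega$, obtained as follows. Choose a block $B$, a labelling $\lambda$ of $B$, and a set $I\subseteq B$. Choose also a subsequence of length $|I|$ of a substring of $y$ of length at most $\Lambda r$. Pair the positions of $I$ with the symbols of this subsequence, in order. If $p=\lambda(u)$ is paired with $\sigma$, let $h(u,j)$ be the $j$-th coordinate of $\sigma/\theta_p$.

Since $|y|\le\Lambda n$ and $n\le2^r$, the number of hints is at most
\[
N\cdot2^r\cdot2^r\cdot\Lambda n\cdot(e\Lambda)^r\le(7\Lambda)^{2r}.
\]

\begin{property}\label{prop:interp}
Let $A\subseteq\Omega$ with $|A|=z$. The polynomial $\Phi_A\in\F_q[Z_\omega:\omega\in A]$ is nonzero, multilinear, and of degree at most $z/2$. Moreover, for every hint $h$ the following holds. Expand $\Phi_A$ in the shifted variables $Z_\omega-h(\omega)$ for $\omega\in A\cap\dom h$, and the unshifted variables $Z_\omega$ for the other $\omega\in A$. Then every monomial that occurs contains at least $|A\cap\dom h|/2-\eta z$ shifted variables.
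\end{property}

\begin{lemma}\label{lem:interp}
For every $A$, a polynomial with Property~\ref{prop:interp} exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
There are at least $2^{z-1}$ multilinear monomials of degree at most $z/2$. Shifting preserves multilinearity. So a hint imposes one homogeneous linear condition for each subset of $A$ that has fewer than $|A\cap\dom h|/2-\eta z$ elements in $\dom h$. By Hoeffding's inequality there are at most $2^ze^{-2\eta^2z}\le2^z(20\Lambda)^{-2r}$ such subsets. The total number of conditions is at most $2^z(7/20)^{2r}<2^{z-1}$, so there is a nonzero solution. The system has size $2^{O(r)}=\poly(n)$.
\end{proof}

The decoder works as follows.
\begin{enumerate}
\item Compute $\Phi_A$ for every $A\subseteq\Omega$ of size $z$, by a fixed rule that uses only $y$ and $\theta$. Let $W\subseteq\F_q^\Omega$ be the set of their common zeros.
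\item For each $i\in[N]$, compute $W_i=\{w\in\F_Q^{B_i}:w^\lambda\in W\text{ for some labelling }\lambda\}$, and let $V_i$ be the $\F_Q$-span of $W_i\cap\ker H_i$.
\item Compute $U=(V_1\oplus\dots\oplus V_N)\cap\ker H_0$. If $\dim U\ge\lceil(3+\gamma)T\rceil$, report failure. Otherwise output those $\theta v$ with $v\in U\cap\C_0$.
\end{enumerate}
The first two steps are exhaustive searches of size $2^{O(r)}$, and the third is linear algebra. So the running time is polynomial. We first show that the transmitted word is never lost, and then that the candidates are few.

\begin{lemma}\label{lem:contain}
Let $v\in\C_0$. If $y$ is obtained from $\theta v$ by at most $\delta n$ deletions and at most $\gamma n$ insertions, then $v|_{B_i}\in W_i$ for every $i$.
\end{lemma}

\begin{proof}
For each block, consider the shortest substring of $y$ that contains its surviving symbols. These substrings are disjoint, so at most $|y|/(\Lambda r)\le\eta N$ of them are longer than $\Lambda r$. For those blocks put $I_i=\emptyset$. For the others let $I_i\subseteq B_i$ be the set of surviving positions. Then
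\[
\sum_i|I_i|\ge(1-\delta-\eta)n .
\]

Write $v=\sum_j\beta_jf_j$ and put $F_{(u,j)}=\iota_uf_j\in\mathcal L(D)$. Fix $A$, and let $\Psi\in\widetilde X$ be the result of substituting $F_\omega$ for $Z_\omega$ in $\Phi_A$. Then $\Psi\in\mathcal L(\lfloor z/2\rfloor D)$. If $\Psi\ne0$, it has at most $zk\Delta/(2r)$ zeros outside the support of $D$, counted with multiplicity.

Let $R$ be a place above $B_i$. The block $B_i$, the labelling $\lambda_R$, the set $I_i$ and the symbols that survive from $I_i$ define a hint $h_R$. Its domain is $\{(u,j):\lambda_R(u)\in I_i\}$. By the first item of Lemma~\ref{lem:galois}, $F_\omega(R)=h_R(\omega)$ on this domain. All the $F_\omega$ are regular at $R$. Hence Property~\ref{prop:interp} shows that $\Psi$ has order at least $|A\cap\dom h_R|/2-\eta z$ at $R$.

By the second item of Lemma~\ref{lem:galois}, each $\omega\in A$ lies in $\dom h_R$ for exactly $\Delta|I_i|/r$ of the $\Delta$ places above $B_i$. So the orders of $\Psi$ add up to at least
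\[
\sum_{i=1}^N\left(\frac{z\Delta|I_i|}{2r}-\eta z\Delta\right)
\ge\frac{z\Delta}{2r}(1-\delta-3\eta)n>\frac{zk\Delta}{2r},
\]
by \eqref{eq:k}. Therefore $\Psi=0$, for every $A$.

Now take any block $B_i$ and one place $R$ above it. The vector $(F_\omega(R))_{\omega\in\Omega}$ equals $(v|_{B_i})^{\lambda_R}$, and it is a zero of every $\Phi_A$. Thus $v|_{B_i}\in W_i$.
\end{proof}

\begin{lemma}\label{lem:size}
For every $y$ and every $i$, we have $|W_i|\le Q^{3r/T}$.
\end{lemma}

\begin{proof}
We use the standard footprint argument. The space of functions $W\to\F_q$ has dimension $|W|$ and is spanned by monomials. Fix a graded monomial order. Suppose that a monomial involves every variable of some set $A$ of size $z$. Since $\Phi_A$ is multilinear, its leading monomial divides this monomial. So on $W$ the monomial equals a combination of smaller ones. The same is true of a monomial with an exponent of at least $q$.

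Hence the space is spanned by monomials with fewer than $z$ variables and all exponents below $q$. This gives
\[
|W|\le\sum_{j<z}\binom{rm}{j}q^j\le(eTq)^z\le q^{2z}=Q^{2r/T}.
\]
Finally, a block has at most $2^r\le Q^{r/T}$ labellings.
\end{proof}

\begin{lemma}\label{lem:prune}
Fix $\theta$. With probability at least $1-2\cdot2^{-n}$ over the checks, the decoder does not report failure on any $y$ of length at most $(1+\gamma)n$.
\end{lemma}

\begin{proof}
There are at most $Q^{(2+\gamma)n}$ such strings. Fix one. The sets $W_i$ do not depend on the checks.

Let $d=\lceil n/T\rceil$ and suppose that $\sum_i\dim V_i\ge d$. Then there are $d_1+\dots+d_N=d$ such that each $W_i\cap\ker H_i$ contains $d_i$ linearly independent vectors. There are at most $4^n$ choices of $(d_i)$. For each, Lemma~\ref{lem:size} gives at most $Q^{3rd/T}$ choices of the vectors. They all pass their checks with probability at most $Q^{-4rd/T}$. So this event has probability at most $4^nQ^{-rn/T^2}$. Since $r\to\infty$, the union over all $y$ has probability at most $2^{-n}$.

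Now fix $H_1,\dots,H_N$ for which $V=\bigoplus_iV_i$ has dimension less than $n/T$ for every $y$. Let $w=\lceil(3+\gamma)T\rceil$. For a given $y$, the probability that $\ker H_0$ contains $w$ independent vectors of $V$ is at most $Q^{wn/T}Q^{-2wn/T}\le Q^{-(3+\gamma)n}$. A union bound over $y$ finishes the proof.
\end{proof}

Suppose that the event of Lemma~\ref{lem:prune} holds. The output then has size at most $Q^{\lceil(3+\gamma)T\rceil}$, and it consists of codewords because $V_i\subseteq\ker H_i$. By Lemma~\ref{lem:contain}, it contains every codeword that can produce $y$ by at most $\delta n$ deletions and $\gamma n$ insertions.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We may assume $\eps<1-\delta$. Take $\eta=\eps/8$ and $T=\lceil16/\eps\rceil$, and let $k$ be the largest multiple of $r$ that satisfies \eqref{eq:k}. By \eqref{eq:rate}, the rate is at least $1-\delta-13\eps/16-o(1)$.
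\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<(1-\delta)/2$. Take $\gamma=1$, $\eta=(1-\delta)/6$ and $T=\lceil8/\eps\rceil$. Let $k$ be the largest multiple of $r$ with $2k+2\le(1-\delta-1/T)n$. Then \eqref{eq:k} holds. By \eqref{eq:rate}, the rate is at least $(1-\delta)/2-15\eps/16-o(1)$. Also $\log Q=m\log q=O_\delta(T\log T)$.

With probability at least $1-3\cdot2^{-n}$, the events of Lemmas~\ref{lem:distance} and~\ref{lem:prune} both hold. The output list then contains the transmitted codeword, and no other codeword is within edit distance $\delta n$ of $y$. We find it by computing edit distances.
\end{proof}

\section{General Construction of the Explicit Codes}\label{sec:general}
From now on $q$ is a fixed prime power. We use $N$ blocks of length $s=\Theta(\log N)$, and $n=Ns$. Given inner generator matrices $G_1,\dots,G_N\in\F_q^{b\times s}$ with $b\le s$, and $x\in(\F_q^b)^N$, let
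\[
\enc(x)=x_1G_1\circ\dots\circ x_NG_N .
\]
The code is the image under $\enc$ of an $\F_q$-linear outer code.

Call a matching \emph{admissible} for $(x,x')$ if it has no diagonal pair in a block $i$ with $x_i=x_i'\ne0$. The next lemma is a form of an argument from \cite{CGHL21}.

\begin{lemma}\label{lem:indep}
Let $M$ be admissible for $(x,x')$, and let $\nu$ of its pairs have their first endpoint in a block $i$ with $x_i\ne0$. For independent uniform matrices $G_i$, the probability that $M$ is valid for $(\enc(x),\enc(x'))$ is at most $q^{-\nu}$. The same holds for second endpoints and $x'$.
\end{lemma}

\begin{proof}
Each of the $\nu$ pairs $(p,p')$ gives a linear equation in the columns at positions $p$ and $p'$. The column at $p$ has a nonzero coefficient vector, namely $x_i$, or $x_i-x_i'$ if the pair is diagonal.

Suppose that these equations have a linear dependence, and consider the pairs that take part in it. Each first endpoint must also be the second endpoint of a different one of these pairs. Hence $p\mapsto p'$ is an increasing permutation of their first endpoints with no fixed point. This is impossible, so the equations are independent.
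\end{proof}

\begin{lemma}\label{lem:derand}
Suppose we are given $\poly(n)$ systems of affine equations in the entries of $G_1,\dots,G_N$, whose probabilities under a uniform choice sum to less than $1$. Then matrices that satisfy none of the systems can be found in polynomial time.
\end{lemma}

\begin{proof}
Fix the entries one at a time, keeping the sum of the conditional probabilities below $1$. Each conditional probability can be computed by Gaussian elimination.
\end{proof}

In both applications, a bad event involves a constant number of blocks. It is therefore specified by $O(\log n)$ bits, and there are only $\poly(n)$ systems.

\section{Constructions for High Noise}\label{sec:noise}

\paragraph{The construction.}
We may assume that $1/\eps$ is an integer. Let $\rho=\eps/8$, $b=\rho s/8$ and $L=80/\eps^2$, and let $q$ be the least power of $2$ above $(22/\eps)^{12}$. The outer code is that of Theorem~\ref{thm:frs}, with rate $\rho$, list size $12q^L/\eps$, and field $\F_{q^{b/t}}$. Here we choose $s=\Theta(\log N)$ so that $b/t$ is an integer and $q^{b/t}>tN$. In particular $N\le q^b$. The inner codes satisfy the following property, whose first part is the one used in \cite{CJLWZ23}.

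\begin{property}\label{prop:noise}
Let $u,u'$ range over $\F_q^b$.
\begin{enumerate}
\item $\lcs(uG_i,u'G_j)<\rho s$, unless $(i,u)=(j,u')$ or $u=u'=0$.
\item For every string $w$ of length $9s/\eps$, at most $q^L$ pairs $(i,u)$ with $u\ne0$ have $\lcs(uG_i,w)\ge\eps s/4$.
\end{enumerate}
\end{property}

\begin{lemma}
Matrices with Property~\ref{prop:noise} can be found in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:indep}, the union bound for the first part is $N^2q^{2b}\binom{s}{\rho s}^2q^{-\rho s}\le q^{-\rho s/4}$.

For the second part we follow Zyablov and Pinsker \cite{ZP81}. View $(i,u)$ as a vector of $(\F_q^b)^N$ supported on block $i$. Any set of more than $q^L$ pairs contains $L$ linearly independent ones, and their encodings are independent and uniform. Let $d=\eps s/4$. There are at most $\binom sd\binom{9s/\eps}{d}\le(11/\eps)^{3d}\le q^{d/4}$ matchings of size $d$ between a block and $w$. The union bound is therefore
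\[
q^{9s/\eps}\left(Nq^bq^{d/4}q^{-d}\right)^L\le q^{9s/\eps-Ld/2}=q^{-s/\eps}.
\]
Now apply Lemma~\ref{lem:derand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
The rate is $(1-o(1))\rho^2/8=\Omega(\eps^2)$.

For the distance we argue as in \cite{CJLWZ23}. Let $x\ne x'$ be outer codewords, and take a valid matching for their encodings. Group its pairs by the blocks $(i,j)$ of their endpoints. There are at most $2N$ groups, so groups of size below $\rho s$ contribute at most $2\rho n$ pairs. Any other group has $i=j$ and $x_i=x'_i$, or has $x_i=x'_j=0$. The first kind contributes at most $\rho n$ pairs. So does the second, because one of $x,x'$ is nonzero and has fewer than $\rho N$ zero blocks. Thus $\lcs(\enc(x),\enc(x'))\le4\rho n<\eps n$.

To decode $y$, consider its \emph{windows}: the substrings of length $9s/\eps$ that start at positions $1,s+1,2s+1,\dots$, padded with zeros if needed. Since $|y|\le2n$, there are at most $2N$ windows. Let $S_i$ consist of $0$ and all $u$ with $\lcs(uG_i,w)\ge\eps s/4$ for some window $w$. Then $\sum_i|S_i|\le3q^LN$. Replace each $S_i$ of size more than $12q^L/\eps$ by the empty set. This affects at most $\eps N/4$ indices.

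At least $\eps n$ symbols of the transmitted word $\enc(x)$ survive. At most $\eps N/4$ blocks have survivors that span more than $8s/\eps$ positions of $y$, and these blocks hold at most $\eps n/4$ survivors. Blocks with fewer than $\eps s/4$ survivors also hold at most $\eps n/4$. So at least $\eps N/2$ blocks have at least $\eps s/4$ survivors inside one window.

Hence $x_i\in S_i$ for at least $\eps N/4=2\rho N$ indices. Theorem~\ref{thm:frs} returns a list that contains $x$, and we select the entry whose encoding is closest to $y$.
\end{proof}

\section{Constructions with High Rate}\label{sec:rate}

\paragraph{The construction.}
Put
\[
\sigma=12\delta+\frac{4\ent(5\delta)}{\log q},\qquad\kappa_j=2^{-j-1}.
\]
We may assume $\sigma\le1/16$, since otherwise the rate claimed in Theorem~\ref{thm:rate} is negative for a suitable implied constant. Let $J$ be the largest index with $\kappa_J\ge4\sigma$. Choose $s=\Theta(\log N)$ to be a multiple of $2^{J+1}$ with $q^{\delta s}\ge N^2$, and let $b=s/2$.

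Split the coordinates of $\F_q^b$ into consecutive \emph{layers} $1,\dots,J$ of widths $\kappa_1s,\dots,\kappa_Js$, and set the remaining coordinates to zero. The first $j$ layers have total width $(1/2-\kappa_j)s$. In the outer code, layer $j$ of $(x_1,\dots,x_N)$ is a codeword of a Reed--Solomon code over $\F_{q^{\kappa_js}}$ of length $N$ and dimension $N-\lfloor2\sigma N/\kappa_j\rfloor$. This field has at least $N$ elements because $\kappa_j\ge\delta$.

We regard $\F_q^{b'}$ as the span of the first $b'$ coordinates of $\F_q^b$. Let $K$ be the constant of Theorem~\ref{thm:planar}. The inner codes satisfy the following property.

\begin{property}\label{prop:rate}
Let $S\subseteq[N]$ with $1\le|S|\le K$, and let $b'\le b$. Let $x,x'$ vanish outside $S$, with $x-x'\in(\F_q^{b'})^N$. Let $M$ be an admissible matching with all endpoints in the blocks of $S$ that is valid for $(\enc(x),\enc(x'))$. Let $a$ be the number of nonzero blocks of $x$ plus that of $x'$. Let $\nu$ be the number of matched positions in these $a$ blocks, and let $d=2|S|s-2|M|$. Then
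\[
\frac\nu2\le\frac{a(b+b')}2+\log_q\binom{2|S|s}{d}+\delta|S|s .
\]
\end{property}

\begin{lemma}
Matrices with Property~\ref{prop:rate} can be found in polynomial time.
\end{lemma}

\begin{proof}
Fix $S$, $b'$, $d$, and which blocks of $x$ and $x'$ are nonzero. There are at most $q^{b+b'}$ choices for $(x_i,x'_i)$ if both are nonzero, and at most $q^{b'}$ if exactly one is. So there are at most $q^{a(b+b')/2}$ choices for $(x,x')$. There are at most $\binom{2|S|s}{d}$ choices for $M$.

By the better of the two bounds in Lemma~\ref{lem:indep}, each choice is valid with probability at most $q^{-\nu/2}$. The choices that violate the inequality thus have total probability at most $q^{-\delta|S|s}\le N^{-2|S|}$. Summing over the data we fixed gives at most $\sum_{j=1}^K(4N)^j(s+1)(2js+1)N^{-2j}=o(1)$. Now apply Lemma~\ref{lem:derand}.
\end{proof}

\subsection{Analysis}
The next lemma concerns arbitrary words $x,x'$. They need not be outer codewords, and their common upper layers need not vanish.

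\begin{lemma}\label{lem:close}
Let $x,x'\in(\F_q^b)^N$ satisfy $x-x'\in(\F_q^{b'})^N$, where $b'=(1/2-\kappa)s$ and $\kappa>0$. If $\ed(\enc(x),\enc(x'))\le2\delta n$, then $x$ and $x'$ differ in at most $\sigma N/\kappa$ blocks.
\end{lemma}

\begin{proof}
Take a valid matching $M$ that leaves at most $2\delta n$ of the $2n$ positions unmatched. We simplify it in two steps.

\emph{Making $M$ admissible.} Call a block \emph{anchored} if it contains a diagonal pair $(p,p)$. Consider the pairs to the right of $(p,p)$ that have exactly one endpoint in this block. These endpoints all lie in the same string, since otherwise two pairs would cross. The two strings have equally many positions in the block to the right of $p$. So the number of such pairs is at most the number of those positions that are unmatched in the other string. The same holds to the left of $p$.

Hence at most $2\delta n$ pairs join an anchored block to a different block. Remove them. Then, in each anchored block with $x_i=x'_i$, replace both vectors by $0$. The matching remains valid and is now admissible, and $x-x'$ has not changed.

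\emph{Cutting $M$ into pieces.} Join two distinct $i,j\in[N]$ by an edge if some pair of $M$ has one endpoint in block $i$ and the other in block $j$. Suppose that $\{i,i'\}$ and $\{j,j'\}$ are edges with $i<j<j'<i'$. The corresponding pairs would cross, whichever way they are oriented. So Theorem~\ref{thm:planar} applies.

Remove all pairs that meet one of the at most $\delta N$ vertices it provides. This loses at most $2\delta n$ further pairs. Now $[N]$ is partitioned into sets $S$ of size at most $K$ with no pair between different sets. At most $10\delta n$ positions are unmatched.

Apply Property~\ref{prop:rate} to the restriction of $x,x',M$ to each $S$, and add the inequalities. Let $a$ now be the total number of nonzero blocks in $x$ and $x'$. The numbers $\nu$ add up to at least $as-10\delta n$. The product of the binomial coefficients is at most $\binom{2n}{\sum d}\le2^{2n\ent(5\delta)}$. Therefore
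\[
\frac{as-10\delta n}{2}\le\frac{a(1-\kappa)s}{2}+\frac{2n\ent(5\delta)}{\log q}+\delta n .
\]
This rearranges to $a\le\sigma N/\kappa$. In every block where $x$ and $x'$ differ, at least one of them is nonzero, so the lemma follows.
\end{proof}

\subsection{Decoding and Rate}
\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $x$ be an outer codeword and let $\ed(y,\enc(x))\le\delta n$. We recover the layers of $x$ in the order $J,J-1,\dots,1$.

Suppose that all coordinates above layer $j$ are known. Among all $\hat x\in(\F_q^b)^N$ that agree with $x$ on these coordinates, find one that minimizes $\ed(y,\enc(\hat x))$. The dynamic program of \cite{CJLWZ23} does this in polynomial time. For every $i$ and every prefix of $y$, it stores the least cost of aligning that prefix with the first $i$ blocks. Each update tries all cut points and all of the at most $q^b=\poly(n)$ values of $\hat x_i$.

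Since $x$ is itself a candidate, $\ed(\enc(\hat x),\enc(x))\le2\delta n$. Lemma~\ref{lem:close} with $\kappa=\kappa_j$ shows that $\hat x$ and $x$ differ in at most $\sigma N/\kappa_j$ blocks. The Reed--Solomon code of layer $j$ has distance greater than $2\sigma N/\kappa_j$, so unique decoding recovers that layer.

In particular the encoding is injective. Since $\kappa_J<8\sigma$ and $J\le\log(1/\sigma)$, the rate is at least
\[
\sum_{j=1}^J\kappa_j\left(1-\frac{2\sigma}{\kappa_j}\right)=\frac12-\kappa_J-2\sigma J\ge\frac12-O\left(\sigma\log\frac1\sigma\right).
\]
The theorem follows from $\delta\le\sigma=O(\delta+\delta\log(1/\delta)/\log q)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}
Linear codes over constant size fields can approach the half-Singleton bound with polynomial time encoding and decoding, for every fraction of errors. The main remaining question is whether such codes can be constructed deterministically. We do not know how to choose the multipliers in Lemma~\ref{lem:distance} without randomness, or how to verify a given choice efficiently. Our field size is also exponential in $\eps^{-1}\log(1/\eps)$, and we do not know whether $\poly(1/\eps)$ is possible, even with inefficient decoding. Finally, the exponent in our running time grows as $\eps$ decreases, and a decoder with a fixed exponent would be of interest.

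\end{document}
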